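\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cone}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}
\newcommand{\dV}{\,\mathrm dV_g}
\newcommand{\dW}{\,\mathrm d\wh V}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of existence for the $SU(3)$ singular Toda system on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a new proof of the existence theorem of Battaglia and Malchiodi for the system
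$$-\Delta u_i=2\rho_i\left(\frac{h_ie^{u_i}}{\int_\Sigma h_ie^{u_i}\dV}-1\right)-\rho_j\left(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}\dV}-1\right)-4\pi\sum_{m=1}^M\alpha_{im}(\delta_{p_m}-1),$$
where $\{i,j\}=\{1,2\}$, $\Sigma$ is a closed surface and $\alpha_{im}>-1$. We regard each singular point as a cylindrical end. Up to a controlled error, the dual energy is then the integral along the ends of a quadratic polynomial in two masses. The improved Moser--Trudinger inequality behind the theorem reduces to the sign of this polynomial on two rectangles, and the test functions are read off from its sign at three points. A direct proof of the required compactness is included.
\end{abstract}

\section{Introduction}

Fix a closed connected Riemannian surface $(\Sigma,g)$ of unit area, distinct points $p_1,\dots,p_M\in\Sigma$, smooth positive functions $h_1,h_2$, and numbers $\rho_i>0$, $\alpha_{im}>-1$. Throughout the paper $i\in\{1,2\}$ and $j:=3-i$. Our subject is the $SU(3)$ singular Toda system
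$$-\Delta u_i=2\rho_i\left(\frac{h_ie^{u_i}}{\int_\Sigma h_ie^{u_i}\dV}-1\right)-\rho_j\left(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}\dV}-1\right)-4\pi\sum_{m=1}^M\alpha_{im}(\delta_{p_m}-1).$$
Equations of this type govern ramified holomorphic curves in the projective plane and non-abelian Chern--Simons vortices; see \cite{lwy,yang}.

The Dirac masses can be absorbed into the coefficients. Let $G$ be the zero-mean Green function of $-\Delta$, and put $\wt h_i:=h_ie^{-4\pi\sum_m\alpha_{im}G(\cdot,p_m)}$. After adding $4\pi\sum_m\alpha_{im}G(\cdot,p_m)$ to $u_i$, the system reads
\begin{equation}\label{toda}
-\Delta u_i=2\rho_i(f_{i,u}-1)-\rho_j(f_{j,u}-1),\qquad f_{i,u}:=\frac{\wt h_ie^{u_i}}{\int_\Sigma\wt h_ie^{u_i}\dV}.
\end{equation}
On the space $H$ of pairs of $H^1(\Sigma)$ functions with zero mean, \eqref{toda} is the Euler--Lagrange equation of
$$J_\rho(u):=\frac13\int_\Sigma\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right)\dV-\sum_{i=1}^2\rho_i\log\int_\Sigma\wt h_ie^{u_i}\dV.$$
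It is convenient to set
$$r_i:=\frac{\rho_i}{4\pi},\qquad\beta_{im}:=1+\alpha_{im}>0.$$

By the Moser--Trudinger inequalities of \cite{jw,bm14}, $J_\rho$ has a minimizer when $r_i<\min\{1,\min_m\beta_{im}\}$ for both $i$. Beyond this range one looks for saddle points, using improved inequalities to locate the functions of low energy. The improvement of Chen and Li \cite{cl} applies when the mass is spread over distant regions. It underlies the work of Carlotto and Malchiodi \cite{cm} on the scalar equation with negative weights, and the results of \cite{bjmr,bat} on the Toda system in positive genus. Malchiodi and Ruiz \cite{mr} discovered, for the regular system, a finer improvement that holds when the two components concentrate at one point and at one scale.

Battaglia and Malchiodi \cite{bm} extended the latter to singular points and deduced the theorem below. To state it, let
$$\overline\rho_i:=4\pi\min\Big\{1,\min_{m\ne m'}(\beta_{im}+\beta_{im'})\Big\},$$
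$$I_i:=\{m:\beta_{im}<r_i\},\qquad I_3:=\{m\in I_1\cap I_2:\ r_1,r_2<\beta_{1m}+\beta_{2m}\},$$
and $M_k:=\#I_k$ for $k=1,2,3$. Let $\Gamma$ be the set of those $\rho$ such that, for some $i$, some $n\in\N=\{0,1,\dots\}$ and some disjoint sets $\M,\M'\subset\{1,\dots,M\}$,
\begin{equation}\label{gamma}
r_i=n+\sum_{m\in\M'}\beta_{im}+\sum_{m\in\M}(\beta_{1m}+\beta_{2m}),\qquad r_j\ge\sum_{m\in\M}\beta_{jm}.
\end{equation}

\begin{theorem}[\cite{bm}, Theorem 1.1]\label{ex}
Suppose that $\rho\notin\Gamma$, that $0<\rho_i<\overline\rho_i$ for $i=1,2$, and that
\begin{equation}\label{list}
(M_1,M_2,M_3)\notin\{(1,m,0),\,(m,1,0),\,(2,2,1),\,(2,3,2),\,(3,2,2):\ m\in\N\}.
\end{equation}
Then \eqref{toda} has a solution.
\end{theorem}

The improved inequality in \cite{bm} comes from six local inequalities, obtained by dilation and Kelvin transform. They are combined through a case analysis of the position of the mass, and the test functions require four further cases. A second route is now available through the degree formula of Lee, Li, Wei, Yang and Zhang \cite{llwyz}, whose value in the range above is $(M_1-1)(M_2-1)-M_3$. That formula is far more general than Theorem \ref{ex}, but its proof goes through shadow systems and the construction of all the bubbling families.

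The purpose of this paper is to derive Theorem \ref{ex} from one computation. Let $s_{im}(t)$ be $r_i$ times the mass of a probability density $f_i$ in the coordinate disk of radius $e^{-t}$ about $p_m$. We show that the functional dual to $J_\rho$ behaves like
\begin{equation}\label{P}
8\pi\sum_m\int_0^\infty P_m(s_{1m}(t),s_{2m}(t))\dt,\qquad P_m(s_1,s_2):=\beta_{1m}s_1+\beta_{2m}s_2-s_1^2+s_1s_2-s_2^2.
\end{equation}
The natural scale of $f_i$ at $p_m$ is then the time at which $s_{im}$ crosses the level $\beta_{im}$. If $m\in I_3$ and the two scales agree, the curve $(s_{1m},s_{2m})$ stays in two rectangles on which $P_m\ge0$. This is the whole improved inequality. No sharp Moser--Trudinger inequality is needed, either for the system or for the scalar equation.

Several ingredients are borrowed. The min-max scheme on a graph, and the idea of comparing two scales, come from \cite{bm,mr}. The duality is Toland's \cite{tol}; it is the one relating the Moser--Trudinger and logarithmic Hardy--Littlewood--Sobolev inequalities \cite{carlen}, and it was used for systems by Shafrir and Wolansky \cite{sw}. The polynomial $P_m$ is the one in the local Poho\v zaev identity \cite{lwz}, and the monotonicity argument is Struwe's \cite{str}. What is new, as far as we know, is the reduction to \eqref{P} and the resulting choice of scales and test functions.

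Section \ref{s:prel} contains the preliminaries and the reduction to \eqref{P}. The model graph $\X$ is described in Section \ref{s:top}, the test functions in Section \ref{s:test}, and the improved inequality in Section \ref{s:impr}. Theorem \ref{ex} is proved in Section \ref{s:ex}. The appendix proves the compactness theorem, which in \cite{bm} is deduced from the blow-up literature.

\section{Notation and preliminaries}\label{s:prel}

From now on $\rho\notin\Gamma$ and $0<\rho_i<\overline\rho_i$. By \eqref{gamma}, this gives
\begin{gather}
r_i<1,\qquad r_i<\beta_{im}+\beta_{im'}\ \text{ if }m\ne m',\qquad r_i<\beta_{im}\ \text{ if }m\notin I_i,\label{H1}\\
\max\{r_1,r_2\}>\beta_{1m}+\beta_{2m}\ \text{ if }m\in(I_1\cap I_2)\setminus I_3.\label{H2}
\end{gather}

\subsection{Notation}

Take disjoint closed disks $D_m=\{|z|\le1\}$, each inside a conformal chart centered at $p_m$. Write $z=e^{-t-\mathrm i\theta}$, extend $t$ by zero outside the disks, and let $D_m(\tau):=D_m\cap\{t>\tau\}$. On $\wh\Sigma:=\Sigma\setminus\{p_1,\dots,p_M\}$ fix a smooth metric $\wh g$, conformal to $g$, that equals $\mathrm dt^2+\mathrm d\theta^2$ on each punctured disk. Its distance, area element, gradient and Laplacian carry a hat. For a density $f$ we define $\wh f$ by $\wh f\dW=f\dV$. On $D_m$,
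\begin{equation}\label{weights}
\mathrm dV_g=e^{-2t+\psi_0}\dW,\qquad\wt h_i\dV=e^{-2\beta_{im}t+\psi_i}\dW,
\end{equation}
where $\psi_0,\psi_1,\psi_2$ are smooth functions of $z$.

Put $x\wedge y:=\min\{t(x),t(y)\}$ if $x,y$ lie in the same disk, and $x\wedge y:=0$ otherwise. The distance $d(x,y)$ of $g$ is comparable to $e^{-x\wedge y}\min\{1,\wh d(x,y)\}$. Within one disk this follows from $|z-z'|=|z|\,|1-z'/z|$ for $|z'|\le|z|$. In the remaining cases, either both points lie in the compact set $\{t\le1\}$ or both quantities are comparable to $1$. The standard bounds $2\pi G=-\log d+O(1)$ and $|\nabla_xG|\le C/d$ therefore become
\begin{equation}\label{green}
2\pi G(x,y)=x\wedge y+\ell(x,y)+O(1),\qquad|\wh\nabla_xG(x,y)|\le C+\frac C{\wh d(x,y)},
\end{equation}
where $\ell:=\max\{0,-\log\wh d\,\}$.

Fix $q>1$ with $\wt h_1,\wt h_2\in L^{q'}(\Sigma)$ for some $q'>q$. Let $\A$ be the convex set of pairs $f=(f_1,f_2)$ of a.e.\ positive probability densities in $L^q(\Sigma)$, with the $L^q$ topology. For $f\in\A$ define
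$$s_{im}(t):=r_i\int_{D_m(t)}f_i\dV,\qquad U_i(f):=\int_\Sigma G(\cdot,y)\big(2\rho_if_i(y)-\rho_jf_j(y)\big)\dV(y).$$
We give $H$ the scalar product $\langle u,v\rangle:=\frac13\sum_i\int_\Sigma\nabla(2u_i+u_j)\cdot\nabla v_i\dV$. Then the quadratic part of $J_\rho$ is $\frac12\|u\|^2$, the map $U:\A\to H$ is continuous, and
\begin{equation}\label{U}
\langle U(f),v\rangle=\sum_i\rho_i\int_\Sigma f_iv_i\dV,\qquad\nabla J_\rho(u)=u-U(f_u),
\end{equation}
where $f_u:=(f_{1,u},f_{2,u})$. By Trudinger's inequality, $u\mapsto f_u$ takes weakly convergent sequences in $H$ to convergent sequences in $\A$.

\subsection{Compactness results}

The following theorem is known (see \cite{bman,lwz} and \cite[Section 2]{bm}). It is proved in the appendix.

\begin{theorem}\label{cpt}
If $u^n\in H$ solves \eqref{toda} with parameters $\rho^n\to\rho$, then a subsequence converges in $H$ to a solution of \eqref{toda}.
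\end{theorem}

Together with the monotonicity argument of \cite{str} (see also \cite{luc}), it gives a min-max principle.

\begin{lemma}\label{minmax}
Let $\X$ be a closed, possibly empty, subset of a non-empty compact space $\B$, and let $\Phi:\B\to H$ be continuous. Set
$$c:=\inf\Big\{\max_\B J_\rho\circ\gamma:\ \gamma\in C(\B,H),\ \gamma=\Phi\text{ on }\X\Big\}.$$
If $c>\sup_\X J_\rho\circ\Phi$, with $\sup\emptyset=-\infty$, then \eqref{toda} has a solution.
\end{lemma}

\begin{proof}
For $\mu\ge1$ let $J^\mu:=J_\rho+\frac{\mu-1}2\|\cdot\|^2=\mu J_{\rho/\mu}$. Its min-max value $c_\mu\ge c$ is non-decreasing in $\mu$, hence differentiable almost everywhere. Fix $a<c$ such that $J^\mu\circ\Phi<a$ on $\X$ for all $\mu$ near $1$, and take such a $\mu>1$ at which $c_\mu$ is differentiable. Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ below $a$ and to $1$ above $c$. Put $S(u):=u-\mu^{-1}\chi(J^\mu(u))\nabla J^\mu(u)$. Since $J^\mu-\frac\mu2\|\cdot\|^2$ is concave,
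$$J^\mu(S(u))\le J^\mu(u)-\frac{\chi(J^\mu(u))}{2\mu}\|\nabla J^\mu(u)\|^2.$$
For small $\delta>0$ choose an admissible $\gamma$ with $J^{\mu+\delta}\circ\gamma\le c_\mu+C\delta$, where $C$ is independent of $\delta$. The map $S\circ\gamma$ is also admissible, so some $u\in\gamma(\B)$ has $J^\mu(S(u))\ge c_\mu$. Then $\chi(J^\mu(u))=1$, and
$$\frac1{2\mu}\|\nabla J^\mu(u)\|^2+\frac\delta2\|u\|^2\le J^{\mu+\delta}(u)-c_\mu\le C\delta.$$
Letting $\delta\to0$, we get a bounded sequence along which $\mu u-U(f_u)\to0$. A subsequence converges to a solution of \eqref{toda} with parameter $\rho/\mu$. Now let $\mu\to1$ and apply Theorem \ref{cpt}.
\end{proof}

\subsection{The dual functional}

For $f\in\A$ define
$$F(f):=\sum_i\rho_i\int_\Sigma f_i\log\frac{f_i}{\wt h_i}\dV-\frac12\|U(f)\|^2.$$

\begin{lemma}\label{dual}
For every $u\in H$ we have $F(f_u)\le J_\rho(u)$. If $f\in\A$ and $u=U(f)$, then $J_\rho(u)\le F(f)$, and $F\le F(f)$ on the segment joining $f$ to $f_u$.
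\end{lemma}

\begin{proof}
The relative entropy $\mathcal E_u(f):=\sum_i\rho_i\int_\Sigma f_i\log(f_i/f_{i,u})\dV$ is non-negative, convex in $f$, and zero at $f_u$. By \eqref{U}, for all $u\in H$ and $f\in\A$,
$$F(f)+\tfrac12\|u-U(f)\|^2=J_\rho(u)+\mathcal E_u(f).$$
Taking $f=f_u$ gives the first claim. Taking $u=U(f)$ gives $F(f)=J_\rho(u)+\mathcal E_u(f)\ge J_\rho(u)$. For $f'$ on the segment, we then have $F(f')\le J_\rho(u)+\mathcal E_u(f')\le J_\rho(u)+\mathcal E_u(f)=F(f)$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
For every $\e>0$ there is $C_\e$ such that, for all $f\in\A$,
\begin{equation}\label{lower}
\frac{F(f)}{8\pi}\ge\sum_m\int_0^\infty\big(P_m(s_{1m},s_{2m})-\e s_{1m}-\e s_{2m}\big)\dt-C_\e.
\end{equation}
For every $K>0$ there is $C_K$ such that, if $\wh f_1,\wh f_2\le K$, then
\begin{equation}\label{upper}
\frac{F(f)}{8\pi}\le\sum_m\int_0^\infty P_m(s_{1m},s_{2m})\dt+C_K.
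\end{equation}
\end{lemma}

\begin{proof}
For a kernel $N$ write $N_{ik}:=\iint N(x,y)f_i(x)f_k(y)\dV(x)\dV(y)$. By \eqref{U},
$$\frac{F(f)}{8\pi}=\sum_i\frac{r_i}2\int_\Sigma f_i\log\frac{f_i}{\wt h_i}\dV-2\pi\left(r_1^2G_{11}-r_1r_2G_{12}+r_2^2G_{22}\right).$$
Fubini's theorem gives
$$r_i\int_{D_m}tf_i\dV=\int_0^\infty s_{im}\dt,\qquad r_ir_k\iint_{D_m\times D_m}(x\wedge y)f_i(x)f_k(y)=\int_0^\infty s_{im}s_{km}\dt.$$
Inserting \eqref{weights} and \eqref{green}, we obtain, uniformly on $\A$,
$$\frac{F(f)}{8\pi}=\sum_m\int_0^\infty P_m(s_{1m},s_{2m})\dt+\sum_i\frac{r_i}2\left(\int_{\wh\Sigma}\wh f_i\log\wh f_i\dW-2r_i\ell_{ii}\right)+r_1r_2\ell_{12}+O(1).$$
Since $\ell\ge0$ and $\sup_x\int_{\wh\Sigma}\ell(x,\cdot)\dW<\infty$, this proves \eqref{upper}.

For \eqref{lower}, discard $\ell_{12}\ge0$. For each $x$, Jensen's inequality for the probability measure $\wh f_i\dW$ gives
$$\int_{\wh\Sigma}\wh f_i\left(2r_i\ell(x,\cdot)-2\e t-\log\wh f_i\right)\dW\le\log\int_{\wh\Sigma}e^{2r_i\ell(x,\cdot)-2\e t}\dW\le C_\e.$$
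The last bound is uniform in $x$, because the integrand is at most $e^{-2\e t}+\wh d(x,\cdot)^{-2r_i}\one_{\{\wh d(x,\cdot)<1\}}$ and $r_i<1$. Integrating against $f_i(x)\dV(x)$ yields
$$\frac{r_i}2\left(\int_{\wh\Sigma}\wh f_i\log\wh f_i\dW-2r_i\ell_{ii}\right)\ge-\e\sum_m\int_0^\infty s_{im}\dt-C_\e.\qedhere$$
\end{proof}

\section{The topology of the space $\X$}\label{s:top}

Let $\Cone$ be the cone of $2\times M$ matrices $\xi=(\xi_{im})$ with non-negative entries such that:
\begin{itemize}
\item each row has at most one positive entry, and $\xi_{im}=0$ if $m\notin I_i$;
\item $\xi_{1m}\xi_{2m}=0$ if $m\in I_3$.
\end{itemize}
With $|\xi|:=\sum_{i,m}|\xi_{im}|$, put
$$\X:=\{\xi\in\Cone:|\xi|=1\},\qquad\B:=\{\xi\in\Cone:|\xi|\le1\}.$$
Thus $\X$ is the complete bipartite graph on $I_1$ and $I_2$, with the edge from $m$ to $m$ deleted for each $m\in I_3$. It is a deformation retract of the punctured join used in \cite{bm}.

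\begin{lemma}\label{top}
If \eqref{list} holds, then $\X$ is not contractible (it may be empty).
\end{lemma}

\begin{proof}
The graph has $M_1+M_2$ vertices and $M_1M_2-M_3$ edges. If it is contractible, its Euler characteristic is $1$, that is, $(M_1-1)(M_2-1)=M_3$. By symmetry assume $M_1\le M_2$, and recall that $M_3\le M_1$. For $M_1=0$ we get $(0,1,0)$, and for $M_1=1$ we get $(1,M_2,0)$. For $M_1=2$ we get $(2,2,1)$ or $(2,3,2)$. For $M_1\ge3$ there is no solution, since $(M_1-1)^2>M_1$. All these triples are excluded by \eqref{list}.
\end{proof}

\section{Construction of test functions}\label{s:test}

We place a fixed mass $\nu_{im}$ at depth $\xi_{im}$ in the $m$-th end, and spread the rest over $\Sigma$. Choose numbers $\nu_{im}>\beta_{im}$, with $\nu_{im}<r_i$ whenever $m\in I_i$, such that
\begin{equation}\label{neg}
P_m(\nu_{1m},\nu_{2m})<0\quad\text{for }m\in(I_1\cap I_2)\setminus I_3.
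\end{equation}
This is possible by \eqref{H2}. Indeed, if for instance $r_2>\beta_{1m}+\beta_{2m}$, then $P_m(\beta_{1m},r_2)=r_2(\beta_{1m}+\beta_{2m}-r_2)<0$, and we take $(\nu_{1m},\nu_{2m})$ near $(\beta_{1m},r_2)$. Since $\nu_{im}>\beta_{im}$, we also have
\begin{equation}\label{neg2}
P_m(\nu_{1m},0)<0,\qquad P_m(0,\nu_{2m})<0.
\end{equation}
For $\xi\in\Cone$ define
$$f_i^\xi:=1+\sum_m\frac{\nu_{im}}{r_i}\min\{1,\xi_{im}\}\left(\frac{\one_{D_m(\xi_{im})}}{|D_m(\xi_{im})|}-1\right),$$
where $|\cdot|$ denotes the area for $g$. At most one term of the sum is non-zero, and its coefficient is less than $1$. So $\xi\mapsto f^\xi$ is a continuous map from $\Cone$ to $\A$.

\begin{theorem}\label{test}
There are $c_0,C>0$ such that, for every $\xi\in\Cone$, the density $f^\xi$ and its masses $s_{im}$ satisfy
\begin{equation}\label{step}
\int_0^\infty\left|s_{im}-\nu_{im}\one_{[0,\xi_{im}]}\right|\dt\le C,\qquad F(f^\xi)\le C-c_0|\xi|.
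\end{equation}
\end{theorem}

\begin{proof}
By \eqref{weights}, $|D_m(t)|$ is comparable to $e^{-2t}$. Hence $\wh{f_i^\xi}\le C$. Moreover, $s_{im}(t)=\nu_{im}+O(e^{-2t})$ for $t<\xi_{im}$, and $s_{im}(t)=O(e^{-2(t-\xi_{im})})$ for $t>\xi_{im}$. This gives the first estimate.

As $P_m$ is Lipschitz on bounded sets, \eqref{upper} now yields
$$\frac{F(f^\xi)}{8\pi}\le\sum_m\int_0^\infty P_m\left(\nu_{1m}\one_{[0,\xi_{1m}]},\,\nu_{2m}\one_{[0,\xi_{2m}]}\right)\dt+C.$$
The $m$-th integrand vanishes for $t>\max_i\xi_{im}$. For $0<t<\max_i\xi_{im}$ it is one of the negative numbers in \eqref{neg} and \eqref{neg2}, because $\xi_{1m}\xi_{2m}>0$ forces $m\in(I_1\cap I_2)\setminus I_3$. The second estimate follows.
\end{proof}

\section{An improved Moser--Trudinger inequality}\label{s:impr}

Fix $\e>0$ so small that the numbers $b_{im}:=\beta_{im}-\e$ are positive, that \eqref{H1} holds with $b$ in place of $\beta$, and that $r_1,r_2<b_{1m}+b_{2m}$ for $m\in I_3$. For $f\in\A$, define the scale of $f_i$ at $p_m$ by
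$$\tau_{im}(f):=\min\{t\ge0:s_{im}(t)\le b_{im}\}.$$
The function $s_{im}$ is continuous and strictly decreases to $0$. It also depends continuously on $f$, uniformly in $t$. Hence $\tau_{im}$ is continuous on $\A$.

Since $\sum_ms_{im}(0)\le r_i$, the choice of $\e$ shows that $\tau_{im}>0$ for at most one $m$, and that this $m$ belongs to $I_i$. We therefore get a continuous map $\Psi:\A\to\Cone$ by setting
$$\Psi_{im}(f):=\begin{cases}\max\{\tau_{im}(f)-\tau_{jm}(f),0\}&\text{if }m\in I_3,\\ \tau_{im}(f)&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{impr}
There is $L>0$ such that $F(f)\ge-L$ whenever $\Psi(f)=0$. In particular, $J_\rho(u)\ge-L$ whenever $\Psi(f_u)=0$.
\end{theorem}

\begin{proof}
Fix $m$ and drop it from the notation. By \eqref{lower} and Lemma \ref{dual}, it is enough to show that, for every $t$,
$$P^\e(s_1,s_2):=s_1(b_1-s_1)+s_2(b_2-s_2)+s_1s_2\ge0.$$
Since $\Psi(f)=0$, the scales $\tau_1,\tau_2$ have a common value $\tau$, and $\tau=0$ unless $m\in I_3$.

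For $t\ge\tau$ we have $0\le s_i\le b_i$, so each term of $P^\e$ is non-negative. For $t<\tau$ we have $b_i\le s_i\le r_i<b_1+b_2$, so
$$(s_1,s_2)\in[b_1,b_1+b_2]\times[b_2,b_1+b_2].$$
The polynomial $P^\e$ is concave. It equals $b_1b_2$ at the corner $(b_1,b_2)$ of this rectangle and vanishes at the other three corners. Hence it is non-negative on the rectangle.
\end{proof}

\section{Proof of Theorem \ref{ex}}\label{s:ex}

By Theorem \ref{impr}, the map $\Psi/|\Psi|$ is well defined and continuous from $\{F<-L\}$ to $\X$.

\begin{lemma}\label{homo}
For large $\lambda$, the map $\xi\mapsto f^{\lambda\xi}$ sends $\X$ into $\{F<-L\}$, and its composition with $\Psi/|\Psi|$ is homotopic to $\mathrm{Id}_\X$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{test}. For the second, let $\xi\in\Cone$. For $t$ strictly between $\tau_{im}(f^\xi)$ and $\xi_{im}$, the integrand in \eqref{step} is at least $\min\{b_{im},\nu_{im}-b_{im}\}>0$. So $|\tau_{im}(f^\xi)-\xi_{im}|\le C$. Since $\xi_{im}=\max\{\xi_{im}-\xi_{jm},0\}$ for $m\in I_3$, it follows that $|\Psi(f^\xi)-\xi|\le C$.

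The composition therefore tends uniformly to $\mathrm{Id}_\X$ as $\lambda\to\infty$. Sufficiently close maps into a finite graph are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Fix $\lambda$ as in Lemma \ref{homo}, and let $\Phi(\xi):=U(f^{\lambda\xi})$ for $\xi\in\B$. By Lemma \ref{dual} and the compactness of $\X$, we have $\sup_\X J_\rho\circ\Phi<-L$. By Lemma \ref{minmax}, it remains to show that $c\ge-L$.

Suppose instead that some $\gamma\in C(\B,H)$ equals $\Phi$ on $\X$ and satisfies $J_\rho\circ\gamma<-L$ on $\B$. By Lemma \ref{dual}, $F(f_{\gamma(\xi)})<-L$ for all $\xi\in\B$. In particular $\Psi(f_{\gamma(0)})\ne0$, so $\X$ is not empty.

For $\xi\in\X$, move $f^{\lambda\xi}$ along the segment to $f_{\Phi(\xi)}=f_{\gamma(\xi)}$. Then follow $f_{\gamma(s\xi)}$ as $s$ decreases from $1$ to $0$. Both steps stay in $\{F<-L\}$, the first one by Lemma \ref{dual}. Composing with $\Psi/|\Psi|$ and using Lemma \ref{homo}, we find that $\mathrm{Id}_\X$ is homotopic to a constant. This contradicts Lemma \ref{top}.
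\end{proof}

\appendix
\section{Proof of Theorem \ref{cpt}}

We determine the local masses from the quadratic and cubic conservation laws of the Toda system. These invariants were used by Lin, Wei and Ye \cite{lwy} to classify entire solutions, and by Nie \cite{nie} to find the local masses when the coefficients are constant. We follow the idea of \cite{nie}. Because $\rho_i<4\pi$, the solutions obey uniform bounds on $\wh\Sigma$, and the errors caused by variable coefficients are integrable along the ends.

Apart from standard elliptic theory, we use only the mean value inequality of Suzuki \cite{suz}, a consequence of Bol's isoperimetric inequality. It states that, if $v$ is smooth on a closed disk $B\subset\R^2$ centered at $0$, with $-\Delta v\le e^v$ and $\int_Be^v<8\pi$, then
\begin{equation}\label{suzuki}
v(0)\le\frac1{|\pa B|}\int_{\pa B}v-2\log\left(1-\frac1{8\pi}\int_Be^v\right).
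\end{equation}

We pass to subsequences freely and usually omit $n$; all constants are independent of $n$. Let $f:=f_{u^n}$, define $s_{im}$ and $U$ with $\rho^n$ in place of $\rho$, and put $w_i:=\log(\rho_i^n\wh f_i)$. By \eqref{toda} and \eqref{weights}, on $\wh\Sigma$ we have
\begin{equation}\label{cyl}
-\wh\Delta w_i=2e^{w_i}-e^{w_j}+k_i,\qquad|k_i|+|\wh\nabla k_i|\le Ce^{-2t},\qquad\int_{\wh\Sigma}e^{w_i}\dW=\rho_i^n.
\end{equation}
On the $m$-th end, let $[\,\cdot\,]$ denote the mean in $\theta$. Integrating \eqref{toda} over $D_m(t)$ and using \eqref{weights}, we get
\begin{equation}\label{slope}
\frac12\frac{\mathrm d}{\mathrm dt}[w_i]=2s_{im}-s_{jm}-\beta_{im}+O(e^{-t}).
\end{equation}

\paragraph{Step 1: uniform bounds.}
Each point of $\wh\Sigma$ is the center of a conformal disk $\{|y|<1\}$ in which $\wh g=e^\varphi|\mathrm dy|^2$ and $\|\varphi\|_{C^2}\le C$. For a large fixed $C_0$, the function $v:=w_i+\varphi+\log2+C_0|y|^2$ satisfies $-\Delta v\le e^v$. Also $\int_{|y|<\delta}e^v\le2\rho_i^ne^{C_0\delta^2}$, which stays below a constant less than $8\pi$ if $\delta$ is small and fixed. Apply \eqref{suzuki} for all radii up to $\delta$, average over the radii, and use Jensen's inequality. This gives $v(0)\le C$. Hence $w_i\le C$ on $\wh\Sigma$.

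So $\wh f_i$ is bounded in $L^1\cap L^\infty(\wh\Sigma)$. Since $u=U(f)$, \eqref{weights} and \eqref{green} give $|\wh\nabla w_i|\le C$. By \eqref{cyl} and Schauder estimates, $\wh\nabla w_i$ is uniformly bounded in $C^{1,1/2}$ on unit balls.

\paragraph{Step 2: local masses.}
The functions $s_{im}$ are decreasing and uniformly Lipschitz, so we may assume that they converge locally uniformly to functions $s_{im}^\infty$. Put $\sigma_{im}:=\lim_{t\to\infty}s_{im}^\infty(t)$. We fix $m$, drop it from the notation, and claim that:
\begin{itemize}
\item[(a)] $\sigma_i\in\{0,\beta_i,\beta_1+\beta_2\}$, and $\sigma_j\ge\beta_j$ in the last case;
\item[(b)] either $\sigma_1=\sigma_2=0$, or $2\sigma_i-\sigma_j>\beta_i$ for some $i$.
\end{itemize}
Let $\pa:=\frac12(\pa_t-\mathrm i\pa_\theta)$ and
$$\eta_i:=\tfrac13\pa(2w_i+w_j),\qquad E_i:=\tfrac14e^{w_i},\qquad\omega_i:=\tfrac13(2\beta_i+\beta_j).$$
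By \eqref{cyl} and \eqref{slope},
$$\bar\pa\eta_i=-E_i+O(e^{-t}),\qquad\pa E_i=(2\eta_i-\eta_j)E_i,\qquad[\eta_i]=s_i-\omega_i+O(e^{-t}).$$
Set $\Pi_2(\eta):=\eta_1^2-\eta_1\eta_2+\eta_2^2$ and $\Pi_3(\eta):=\eta_1\eta_2(\eta_1-\eta_2)$. By Step 1, $\eta$ is bounded in $C^1$. So, up to errors $O(e^{-t})$,
\begin{align*}
\bar\pa\,\Pi_2(\eta)&=-\pa(E_1+E_2),\\
\bar\pa\,\Pi_3(\eta)&=\eta_1\pa E_2-\eta_2\pa E_1=\pa(\eta_1E_2-\eta_2E_1)+\pa\eta_1\bar\pa\eta_2-\bar\pa\eta_1\pa\eta_2.
\end{align*}
The last two terms add up to $\frac{\mathrm i}2\big(\pa_t(\eta_1\pa_\theta\eta_2)-\pa_\theta(\eta_1\pa_t\eta_2)\big)$. Taking means in $\theta$, we see that
$$W_2:=[\Pi_2(\eta)+E_1+E_2],\qquad W_3:=[\Pi_3(\eta)+\eta_2E_1-\eta_1E_2-\mathrm i\eta_1\pa_\theta\eta_2]$$
satisfy $|W_k'(t)|\le Ce^{-t}$.

Suppose that $t_n\to\infty$, and that $s(t_n)$ and $s(t_n+1)$ have the same limit $s^*\in\R^2$, where $s=(s_1,s_2)$. The gradient bound then forces $E_i(t_n+\cdot,\cdot)\to0$ locally uniformly. So a subsequence of $\eta(t_n+\cdot,\cdot)$ converges in $C^1_{\mathrm{loc}}$ to a bounded holomorphic map on the full cylinder. This map is constant, and its mean shows that it equals $s^*-\omega$. Therefore $W_k(t_n)\to\Pi_k(s^*-\omega)$.

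If $t_n\to\infty$ slowly enough, this applies with $s^*=\sigma$. If $t_n\to\infty$ fast enough, it applies with $s^*=0$. Since $|W_k'|\le Ce^{-t}$, the two limits agree:
$$\Pi_k(\sigma-\omega)=\Pi_k(-\omega),\qquad k=2,3.$$
The elementary symmetric functions of the triple $\Lambda(\eta):=(\eta_1,\eta_2-\eta_1,-\eta_2)$ are $0$, $-\Pi_2(\eta)$ and $\Pi_3(\eta)$. Hence $y:=\Lambda(\sigma-\omega)$ is a rearrangement of $x:=\Lambda(-\omega)$. Now $x_2-x_1=\beta_1$ and $x_3-x_2=\beta_2$, while
$$\sigma_1=y_1-x_1,\qquad\sigma_2=x_3-y_3,\qquad2\sigma_i-\sigma_j-\beta_i=y_i-y_{i+1}.$$
The first two equalities give (a). If $y$ is increasing, then $y=x$ and $\sigma=0$. Otherwise $y_i>y_{i+1}$ for some $i$. This proves (b).

\paragraph{Step 3: conclusion.}
Suppose that $2\sigma_{im}-\sigma_{jm}>\beta_{im}$ for some $i$ and $m$. By Step 1, along a subsequence $w_i$ converges locally uniformly on $\wh\Sigma$, either to $-\infty$ or to a function $w\le C$. In the second case, \eqref{slope} gives $[w](t)\to+\infty$ on the $m$-th end, which is impossible. So the first case occurs, and $r_i=\sum_m\sigma_{im}$. Since also $r_j\ge\sum_m\sigma_{jm}$, (a) shows that \eqref{gamma} holds. This contradicts $\rho\notin\Gamma$.

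By (b), all the $\sigma_{im}$ therefore vanish. As $s_{im}$ is decreasing, \eqref{slope} provides $T$ such that $\frac{\mathrm d}{\mathrm dt}[w_i]\le-\beta_{im}$ for all $t\ge T$ and all large $n$. With Step 1 this gives $w_i\le C-\beta_{im}t$, that is, $f_i\le C|z|^{\beta_{im}-2}$ on $D_m$. So $f$ is bounded in $L^p(\Sigma)$ for some $p>1$, and $u^n$ is bounded in $W^{2,p}(\Sigma)$. A subsequence converges in $H$, and its limit solves \eqref{toda}.\qed

\end{document}
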